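\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fD}{\mathfrak D}

\begin{document}

\title{Parabolic connections and stack of roots:\\ a proof by lattices}
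\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Parabolic connections}

Let $X$ be a smooth variety and $D$ a strict normal crossings divisor on it. Following Simpson (\cite{Sim}), a parabolic bundle is a decreasing family of vector bundles, indexed by weights, which agree outside $D$. A parabolic connection is a compatible system of logarithmic connections on these bundles. It is \emph{strongly parabolic} when the residue acts on each graded piece as multiplication by its weight.

Fixing the denominators $\mathbf r$ of the weights determines a stack of roots $\pi:\fX\to X$. Borne and Laaroussi proved that strongly parabolic connections correspond to holomorphic connections on $\fX$ (\cite{BL}\footnote{Statement numbers refer to the arXiv version.}). This note gives a short proof of their theorem, including the underlying correspondence for vector bundles.

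\subsection{Earlier approaches}

For vector bundles, the correspondence is due to Biswas on global quotients (\cite{Bis}) and to Borne on stacks of roots (\cite{Bor07,Bor09}). Connections on curves were treated by Biswas-Majumder-Wong (\cite{BMW}) and Loray-Saito-Simpson (\cite{LSS}). Versions for Galois covers in arbitrary characteristic were given by Krishnamoorthy-Sheng for curves (\cite{KS}) and by Lin in any dimension (\cite{Lin}). The arguments of \cite{BMW,KS,Lin} work with local bases adapted to the parabolic structure.

The proof in \cite{BL} takes Borne's theorem as an input. It transports connections by viewing them as splittings of logarithmic Atiyah sequences. To detect holomorphic connections, it compares residues under push-forward, reduces to a single divisor, and decomposes sheaves on a $\mu_r$-gerbe.

\subsection{Results}

The hypotheses are those of \cite{BL}, recalled in \S\ref{sub:conventions}. In particular the dimension and the characteristic are arbitrary, the components of $D$ may cross, and connections need not be integrable. The first two statements are \cite[Theorems 4.20 and 4.31]{BL}.

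\begin{theoremA}[Theorem \ref{thm:main}]
\label{thm:A}
The parabolic connection attached to a logarithmic connection $(\cF,\nabla)$ on $\fX$ is strongly parabolic exactly when $\nabla$ is holomorphic.
\end{theoremA}

\begin{theoremA}[Theorem \ref{thm:equivalence}]
\label{thm:B}
This construction is a tensor equivalence from holomorphic connections on $\fX$ to strongly parabolic connections with weights in $\frac1{\mathbf r}\mathbb Z^I$.
\end{theoremA}

The same method extends the reconstruction result \cite[Corollary 4.33]{BL} from isomorphisms to all morphisms. That result needs a hypothesis on the characteristic, and the one below is sharp (Remark \ref{rem:charp}).

\begin{corollaryA}[Corollary \ref{cor:reconstruction}]
If the characteristic is zero or larger than all the denominators, then $\pi_*$ is fully faithful from holomorphic connections on $\fX$ to logarithmic connections on $X$.
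\end{corollaryA}

\subsection{Content}

Since $X$ and $\fX$ share the open set $U=X\setminus D$, no connection has to be transported. We fix a connection $(\cV,\nabla)$ on $U$ and ask which extensions of $\cV$ it preserves.

Here is the argument for one divisor, with local equation $x=t^r$. A bundle on $\fX$ is a graded module $M=\bigoplus_{0\le l<r}t^{-l}E_l$, where the $E_l$ form the parabolic bundle. Then $tM=\bigoplus_{0\le l<r} t^{-l}E_{l+1}$, and
\[
\nabla_{x\partial_x}(t^{-l}v)=t^{-l}\Bigl(\nabla_{x\partial_x}-\frac lr\Bigr)v .
\]
A logarithmic connection is holomorphic when $\nabla_{x\partial_x}M\subset tM$. Read degree by degree, this inclusion is the definition of a strongly parabolic connection.

In \S\ref{sec:lattices} we establish this description of $M$. In \S\ref{sec:connections} we write the definitions of connections in coordinates, and in \S\ref{sec:correspondence} we conclude. Besides \'etale coordinates, the only results quoted are the local presentation of a stack of roots and the Auslander-Buchsbaum formula. We use no Atiyah sequence, gerbe or adapted basis, and we never split a parabolic bundle into line bundles.

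Several of the ideas come from earlier work. Iyer and Simpson view a parabolic bundle as a family of subsheaves of the direct image of $\cV$, and define tensor products by sums there (\cite[\S2.1]{IS}). For Deligne extensions over $\mathbb C$, they also observe that a logarithmic connection on the stack preserves these subsheaves (\cite[proof of Lemma 3.3, (III)]{IS}). Graded modules are used by Borne (\cite{Bor07}) and Borne-Vistoli (\cite{BV}). The identity above is the basis-free form of the change of basis in \cite{BMW,Lin}, and Lemma \ref{lem:projective} is standard commutative algebra. The point of this note is that these ingredients suffice for the whole theorem.

\subsection{Conventions}
\label{sub:conventions}

\subsubsection{Field and divisor}

Let $k$ be a perfect field and $X$ a smooth $k$-scheme. Let $(D_i)_{i\in I}$ be finitely many distinct integral effective Cartier divisors whose sum $D$ has strict normal crossings. As in \cite[\S2.1.3]{BL}, perfectness provides \'etale coordinates adapted to $D$. The proofs work over any field when such coordinates exist.

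\subsubsection{Stack of roots}

Let $\mathbf r=(r_i)_{i\in I}$ be positive integers invertible in $k$. The stack $\pi:\fX\to X$ is the fiber product over $X$ of the stacks of $r_i$-th roots of the $D_i$. It carries divisors $\fD_i$ with $r_i\fD_i=\pi^*D_i$, whose sum is denoted by $\fD$. The morphism $\pi$ is an isomorphism over $U=X\setminus D$, and $j:U\to X$, $\iota:U\to\fX$ are the open immersions. We write $(e_i)$ for the standard basis of $\mathbb Z^I$, and $l\fD=\sum l_i\fD_i$ for $l\in\mathbb Z^I$.

\section{Lattices on the stack of roots}
\label{sec:lattices}

\subsection{Charts}

At a closed point of $X$, the equations of the components of $D$ through that point extend to a regular system of parameters. As $k$ is perfect, these parameters are \'etale coordinates nearby. So $X$ is covered by open sets $\Spec A$ with \'etale coordinates $x_1,\dots,x_n$, on which the components of $D$ are $D_i=\{x_i=0\}$ for $1\le i\le m$. We call these open sets \emph{charts}. In a chart we ignore the other indices of $I$, and put
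\[
B=A[t_1,\dots,t_m]/(t_i^{r_i}-x_i)_{i\le m}.
\]
This ring is graded by $\prod_{i\le m}\mathbb Z/r_i\mathbb Z$, with $\deg t_i=e_i$. It is free over $A$ on the monomials $t^l$ with $0\le l_i<r_i$. By base change it is \'etale over $k[t_1,\dots,t_m,x_{m+1},\dots,x_n]$, hence regular.

Over the chart, $\fX=[\Spec B/\prod\mu_{r_i}]$ for the action given by the grading, and $\fD_i$ is defined by $t_i$ (\cite[Theorem 10.3.10]{Ols}). Thus $\Spec B$ is an \'etale cover of this part of $\fX$. Quasi-coherent sheaves are graded $B$-modules, and vector bundles are those which are finite projective as $B$-modules. The functor $\pi^*$ is $B\otimes_A-$, and $\pi_*$ takes the part of degree $0$.

\begin{lemma}
\label{lem:projective}
A $B$-module $M$ is finite projective over $B$ if and only if it is finite projective over $A$.
\end{lemma}

\begin{proof}
One direction holds because $B$ is finite free over $A$. Conversely, let $M$ be finite projective over $A$, so in particular finite over $B$. Let $\mathfrak q$ be a prime of $B$ with $M_{\mathfrak q}\ne0$, and put $\mathfrak p=\mathfrak q\cap A$. A regular system of parameters of $A_{\mathfrak p}$ is a regular sequence on the free module $M_{\mathfrak p}$. It lies in $\mathfrak qB_{\mathfrak q}$, so it stays regular on the localization $M_{\mathfrak q}$. Hence $\depth M_{\mathfrak q}\ge\dim A_{\mathfrak p}=\dim B_{\mathfrak q}$.

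By the Auslander-Buchsbaum formula, a nonzero finite module $N$ over a regular local ring $R$ has projective dimension $\dim R-\depth N$ (\cite[Theorems 19.1 and 19.2]{Mat}). So $M_{\mathfrak q}$ is free over $B_{\mathfrak q}$.
\end{proof}

\subsection{Vector bundles and parabolic bundles as lattices}

Let $\cV$ be a vector bundle on $U$. A \emph{lattice} in $\cV$, on $X$ or on $\fX$, is a finite locally free subsheaf of $j_*\cV$ or $\iota_*\cV$ whose restriction to $U$ is $\cV$. As $U$ is the complement of a Cartier divisor, every vector bundle is a lattice in its own restriction to $U$. In particular, twists, pull-backs by $\pi$ and tensor products of lattices are again lattices. A morphism between lattices in $\cV$ and $\cV'$ is the same as a morphism $\cV\to\cV'$ whose direct image carries the first lattice into the second.

We index parabolic bundles by the numerators of the weights, so that our $\cE_l$ is the $\cE_{\mathbf l/\mathbf r}$ of \cite{BL}.

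\begin{definition}
A \emph{parabolic bundle} with weights in $\frac1{\mathbf r}\mathbb Z^I$ is a contravariant functor $l\mapsto\cE_l$ from the poset $\mathbb Z^I$ to vector bundles on $X$, such that each transition map $\cE_{l+r_ie_i}\to\cE_l$ is an isomorphism onto $\cE_l(-D_i)$. Morphisms are natural transformations.\footnote{In \cite[Definition 2.8]{BL} the resulting periodicity isomorphisms are listed among the data. They are determined by the transition maps.}
\end{definition}

In the chain $\cE_{l+(r_i+1)e_i}\to\cE_{l+r_ie_i}\to\cE_{l+e_i}\to\cE_l$, both composites of two consecutive arrows are invertible over $U$, hence so are all three arrows. A parabolic bundle is therefore a family of lattices in the single bundle $\cV=\cE_0|_U$, subject to
\begin{equation}
\label{eq:parabolic}
\cE_{l+e_i}\subset\cE_l,\qquad \cE_{l+r_ie_i}=\cE_l(-D_i).
\end{equation}
We call it a parabolic bundle \emph{in} $\cV$. Away from $D_i$ the lattice $\cE_l$ does not depend on $l_i$, which is why that index can be ignored in a chart missing $D_i$.

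For a lattice $\cF$ in $\cV$ on $\fX$, and a parabolic bundle $\cE_\cdot$ in $\cV$, define quasi-coherent subsheaves
\begin{equation}
\label{eq:functors}
\widehat{\cF}_l=\pi_*\bigl(\cF(-l\fD)\bigr)\subset j_*\cV,
\qquad
\widehat{\cE_\cdot}=\sum_{l\in\mathbb Z^I}(\pi^*\cE_l)(l\fD)\subset\iota_*\cV .
\end{equation}

In a chart, $j_*\cV$ is an $A$-module $V$ on which $x_1,\dots,x_m$ act invertibly, and $\iota_*\cV$ is the graded module $B\otimes_AV$. The $t_i$ act invertibly on the latter, and its component of degree $-l$ is $t^{-l}V$ for every $l\in\mathbb Z^m$. We write $E_l\subset V$ and $M\subset B\otimes_AV$ for the modules of $\cE_l$ and $\cF$, and $M_{-l}$ for the component of $M$ of degree $-l$. The next statement is Borne's theorem (\cite[Th\'eor\`eme 2.4.7]{Bor09}).

\begin{proposition}
\label{prop:bundles}
The formulas \eqref{eq:functors} are inverse bijections between lattices in $\cV$ on $\fX$ and parabolic bundles in $\cV$. In a chart, corresponding objects satisfy
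\begin{equation}
\label{eq:dictionary}
M_{-l}=t^{-l}E_l\qquad\text{for all }l\in\mathbb Z^m .
\end{equation}
As $\cV$ varies, these bijections give inverse equivalences of categories.
\end{proposition}

\begin{proof}
The subsheaves \eqref{eq:functors} are defined globally, so the first claim can be checked in a chart. There the first formula reads $E_l=V\cap t^lM$, which is \eqref{eq:dictionary}, and the second reads $M=\sum_l Bt^{-l}E_l$.

Start from $M$. The relations $t_iM_{-l-e_i}\subset M_{-l}$ and $M_{-l-r_ie_i}=M_{-l}$ translate into $E_{l+e_i}\subset E_l$ and $E_{l+r_ie_i}=x_iE_l$, that is, into \eqref{eq:parabolic}. As $M$ is the sum of its components, the second formula gives back $M$.

Start from $(E_l)$. By \eqref{eq:parabolic}, the module $t^{-l}E_l$ depends only on $l$ modulo $\mathbf r$, and $t_i$ maps it into $t^{-l+e_i}E_{l-e_i}$. So the sum of these modules is already a $B$-module, and
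\[
M=\bigoplus_{0\le l_i<r_i}t^{-l}E_l .
\]
Hence the first formula gives back $(E_l)$.

This decomposition holds in both cases. It shows that $M$ becomes $B\otimes_AV$ after inverting $x_1\cdots x_m$ if and only if every $E_l$ becomes $V$. By Lemma \ref{lem:projective}, it also shows that $M$ is finite projective over $B$ if and only if every $E_l$ is finite projective over $A$. So both formulas produce lattices.

Finally, both formulas are functorial. Thus a morphism $\cV\to\cV'$ carries $\cF$ into $\cF'$ if and only if it carries each $\widehat{\cF}_l$ into $\widehat{\cF'}_l$.
\end{proof}

\subsection{Tensor products and coends}
\label{sub:coends}

The component of degree $-l$ of $M\otimes_BM'$ is spanned by the products of elements of $M_{-a}$ and $M'_{-b}$ with $a+b=l$. So \eqref{eq:dictionary} gives an equality of lattices in $\cV\otimes\cV'$:
\begin{equation}
\label{eq:tensor}
(\widehat{\cF\otimes\cF'})_l=\sum_{a\in\mathbb Z^I}\widehat{\cF}_a\otimes\widehat{\cF'}_{l-a}.
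\end{equation}

In \cite{BL}, the inverse functor and the parabolic tensor product are defined as the coends $\int^l(\pi^*\cE_l)(l\fD)$ and $\int^a\cE_a\otimes\cE'_{l-a}$, taken in vector bundles as in \cite[\S4.5]{BL}. These coends are the sums in \eqref{eq:functors} and \eqref{eq:tensor}. Indeed, each is the colimit of a connected diagram of inclusions between lattices in one bundle $\mathcal W$ on $U$. A compatible family of morphisms from such a diagram to a vector bundle $\cG$ is a single morphism $\mathcal W\to\cG|_U$ carrying every term, or equivalently their sum, into $\cG$. We have shown that both sums are vector bundles, so they have the required universal property.

\section{Connections on lattices}
\label{sec:connections}

\subsection{Holomorphic and logarithmic connections}
\label{sub:connections}

A \emph{holomorphic} (resp.\ \emph{logarithmic}) \emph{connection} on a vector bundle $\cF$ on $\fX$ is a $k$-linear map $\cF\to\cF\otimes\Omega$ of sheaves on the small \'etale site which satisfies the Leibniz rule, where $\Omega=\Omega^1_{\fX/k}$ (resp.\ $\Omega^1_{\fX/k}(\log\fD)$). The definitions on $X$ are the same.

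If $\cF$ is a lattice in $\cV$, then $\cF\otimes\Omega$ is a lattice in $\cV\otimes\Omega^1_{U/k}$. So a connection on $\cF$ is simply a connection $\nabla$ on $\cV$ whose direct image satisfies $\nabla\cF\subset\cF\otimes\Omega$. We then say that $\nabla$ is holomorphic (resp.\ logarithmic) \emph{on} $\cF$. Likewise, a morphism is horizontal as soon as it is horizontal over $U$.

The inclusion $\nabla\cF\subset\cF\otimes\Omega$ is \'etale local, and by the Leibniz rule it can be tested on generators. In a chart it can therefore be tested on the module $M$. Put $\omega_i=dx_i/x_i$ for $i\le m$ and $\omega_i=dx_i$ for $i>m$. Write
\[
\nabla v=\sum_{i=1}^n\nabla_i(v)\otimes\omega_i ,
\]
for $v$ in $V$ or in its \'etale pull-back $B\otimes_AV$. From $x_i=t_i^{r_i}$ we get
\begin{equation}
\label{eq:dt}
dt_i=\frac1{r_i}\,t_i\,\omega_i\qquad(i\le m).
\end{equation}
Thus $\omega_1,\dots,\omega_n$ is a basis of logarithmic forms on both $\Spec A$ and $\Spec B$, while $t_1\omega_1,\dots,t_m\omega_m,\omega_{m+1},\dots,\omega_n$ is a basis of holomorphic forms on $\Spec B$. Consequently, in a chart:
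\begin{enumerate}[(a)]
\item $\nabla$ is logarithmic on a lattice, on $X$ or on $\fX$, if and only if all the $\nabla_i$ preserve its module;
\item a logarithmic connection on $\cF$ is holomorphic if and only if $\nabla_iM\subset t_iM$ for all $i\le m$.
\end{enumerate}

\subsection{Parabolic connections}

\begin{definition}[{\cite[Definitions 4.1 and 4.3]{BL}}]
A \emph{parabolic connection} is a parabolic bundle with a logarithmic connection on each $\cE_l$, such that the transition maps are horizontal. It is \emph{strongly parabolic} if, for all $l$ and $i$, the residue along $D_i$ of the connection on $\cE_l$ induces multiplication by $l_i/r_i$ on $\cE_l/\cE_{l+e_i}$.
\end{definition}

By \S\ref{sub:connections}, a parabolic connection is one connection on $\cV$ which is logarithmic on every $\cE_l$. In a chart, the residue along $D_i$ is by definition the endomorphism of $E_l/x_iE_l$ induced by $\nabla_i$. It passes to the quotient $E_l/E_{l+e_i}$ because $\nabla_i$ preserves $E_{l+e_i}$. Therefore:
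\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item a parabolic connection is strongly parabolic if and only if $\bigl(\nabla_i-\frac{l_i}{r_i}\bigr)E_l\subset E_{l+e_i}$ for all $l$ and all $i\le m$.
\end{enumerate}

\section{The correspondence}
\label{sec:correspondence}

\subsection{Stacky connections and parabolic connections}

\begin{theorem}
\label{thm:main}
Let $(\cV,\nabla)$ be a connection on $U$, let $\cF$ be a lattice in $\cV$ on $\fX$, and put $\cE_l=\widehat{\cF}_l$.
\begin{enumerate}
\item The connection $\nabla$ is logarithmic on $\cF$ if and only if $(\cE_\cdot,\nabla)$ is a parabolic connection.
\item In that case, $\nabla$ is holomorphic on $\cF$ if and only if $(\cE_\cdot,\nabla)$ is strongly parabolic.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in a chart, and read $l_i/r_i$ as $0$ when $i>m$. For $v\in V$, the Leibniz rule and \eqref{eq:dt} give
\begin{equation}
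\label{eq:key}
\nabla_i(t^{-l}v)=t^{-l}\Bigl(\nabla_i-\frac{l_i}{r_i}\Bigr)v .
\end{equation}
In particular $\nabla_i$ preserves the grading of $B\otimes_AV$. Since $M_{-l}=t^{-l}E_l$, it preserves $M$ if and only if it preserves every $E_l$. By (a), this is the first claim.

For $i\le m$, the component of degree $-l$ of $t_iM$ is $t_iM_{-l-e_i}=t^{-l}E_{l+e_i}$. So \eqref{eq:key} shows that
\[
\nabla_iM\subset t_iM
\quad\Longleftrightarrow\quad
\Bigl(\nabla_i-\frac{l_i}{r_i}\Bigr)E_l\subset E_{l+e_i}\ \text{ for all }l .
\]
By (b) and (c), this is the second claim.
\end{proof}

\subsection{The tensor equivalence}

\begin{theorem}
\label{thm:equivalence}
The assignment $(\cF,\nabla)\mapsto(\widehat{\cF}_\cdot,\nabla)$ is a tensor equivalence from logarithmic connections on $\fX$ to parabolic connections with weights in $\frac1{\mathbf r}\mathbb Z^I$, with inverse $(\cE_\cdot,\nabla)\mapsto(\widehat{\cE_\cdot},\nabla)$. It restricts to a tensor equivalence from holomorphic connections to strongly parabolic connections.
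\end{theorem}

\begin{proof}
Objects correspond by Proposition \ref{prop:bundles} and Theorem \ref{thm:main}. Morphisms correspond by Proposition \ref{prop:bundles}, since on both sides horizontality is tested over $U$.

On both sides, the tensor product carries the connection $\nabla\otimes1+1\otimes\nabla'$ of $\cV\otimes\cV'$, and the lattices correspond by \eqref{eq:tensor}. These identifications are the identity over $U$, where equality of morphisms can be tested. So they are natural, and compatible with the associativity, commutativity and unit constraints. Holomorphic connections include $(\cO_\fX,d)$ and are stable under tensor product, so the restricted equivalence is a tensor equivalence too.
\end{proof}

\begin{remark}
These are the functors and the tensor product of \cite{BL}. For the underlying bundles this was checked in \S\ref{sub:coends}. The connections used in \cite[Definitions 4.18 and 4.29, \S4.5.2]{BL} are built by twisting, push-forward, pull-back and passage to the coend. Over $U$ they are $\nabla$, or $\nabla\otimes1+1\otimes\nabla'$ for the tensor product, so they agree with ours by \S\ref{sub:connections}. This proves Theorems \ref{thm:A} and \ref{thm:B} as stated in \cite{BL}.
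\end{remark}

\subsection{Recovering the parabolic structure}

\begin{corollary}
\label{cor:reconstruction}
Assume that $k$ has characteristic $0$, or characteristic $p$ with $p>r_i$ for all $i$. Let $(\cF,\nabla)$ and $(\cF',\nabla')$ be holomorphic connections on $\fX$. Every horizontal morphism $\pi_*\cF\to\pi_*\cF'$ comes from a unique horizontal morphism $\cF\to\cF'$. In particular, isomorphisms lift uniquely to isomorphisms.
\end{corollary}

\begin{proof}
We claim that, in a chart, a strongly parabolic connection satisfies
\begin{equation}
\label{eq:recursion}
E_{l+e_i}=\Bigl(\nabla_i-\frac{l_i}{r_i}\Bigr)E_l+x_iE_l .
\end{equation}
The right-hand side $N$ is a $k$-subspace of $E_{l+e_i}$ by (c), and it contains $E_{l+r_ie_i}=x_iE_l$. For $0<a<r_i$ and $v\in E_{l+ae_i}$, condition (c) gives
\[
\Bigl(\nabla_i-\frac{l_i}{r_i}\Bigr)v\equiv\frac a{r_i}\,v \pmod{E_{l+(a+1)e_i}} .
\]
As $a\neq0$ in $k$, we get $E_{l+ae_i}\subset N+E_{l+(a+1)e_i}$. Descending induction on $a$ proves \eqref{eq:recursion}.

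A horizontal morphism $\pi_*\cF\to\pi_*\cF'$ is a horizontal $f:\cV\to\cV'$ with $f(E_0)\subset E'_0$ in each chart. By Theorem \ref{thm:main}, formula \eqref{eq:recursion} applies to both $(E_l)$ and $(E'_l)$. It gives $f(E_l)\subset E'_l$ for all $l\ge0$ by induction, and then for all $l$ by periodicity. So $f$ carries $\cF$ into $\cF'$. The lift is unique because it is prescribed over $U$.
\end{proof}

\begin{remark}
\label{rem:charp}
The hypothesis is necessary, even for isomorphisms. Suppose that $k$ has characteristic $p$ with $0<p<r_i$. The connection $d$ is holomorphic on $\cO_\fX(p\fD_i)$, because the local generator $t_i^{-p}$ is horizontal. The part of degree $0$ of $t_i^{-p}B$ is $A$. So $(\cO_\fX,d)$ and $(\cO_\fX(p\fD_i),d)$ both push forward to $(\cO_X,d)$. The only lift of the identity is the inclusion $\cO_\fX\subset\cO_\fX(p\fD_i)$, which is not an isomorphism.

The hypothesis should thus be added to \cite[Corollary 4.33]{BL}, whose proof needs the weights in $[0,1)$ to be distinct in $k$. Theorems \ref{thm:A} and \ref{thm:B} do not need it.
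\end{remark}

\subsection{$\lambda$-connections and integrability}

Let $\lambda\in k$. For $\lambda$-connections, $d$ is replaced by $\lambda d$ in the Leibniz rule, and $l_i/r_i$ by $\lambda l_i/r_i$ in the definition of strongly parabolic. The only change in the proofs is the same replacement in (c) and \eqref{eq:key}. So Theorems \ref{thm:main} and \ref{thm:equivalence} hold for $\lambda$-connections, including $\lambda=0$, as in \cite[\S4.6]{BL}. Since the vanishing of curvature can be tested over $U$, the equivalences also match the integrable objects on the two sides.

\end{document}
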